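\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1}\quad(#2)\quad}

\title{Reeb fields from leafwise subharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Colin and Honda: a compact,
orientable, irreducible 3--manifold bounded by tori has a hypertight Reeb
field which is tangent to the boundary and transverse to a taut foliation.
No contact structures are glued along a hierarchy. The contact form is given
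by one formula and one correction in a collar, starting from a foliation all
of whose leaves reach the boundary.
\end{abstract}

\section{Introduction}

In dimension three, taut foliations are a major source of tight contact
structures. They can also be used to control Reeb dynamics, and this note
shows that such control is easy to obtain on a manifold with boundary.

A contact form is \emph{hypertight} when none of its closed Reeb orbits is
contractible. On a closed manifold its kernel is then tight, by H~Hofer
\cite{Ho}. The link with foliations is the following theorem of S~Novikov.

\begin{theorem}[\cite{No}]\label{thm:novikov}
If a smooth cooriented foliation of a closed orientable 3--manifold has no
Reeb component, then no loop transverse to it is contractible.
\end{theorem}

Our aim is a simpler proof of the following result of V~Colin and K~Honda
\cite[Th\'eor\`eme~1.3]{CH1}, and of its corollary.

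\begin{theorem}\label{thm:main}
Let $V$ be a compact, connected, orientable, irreducible 3--manifold whose
boundary is nonempty and consists of tori. Then there are a taut foliation
$\F$ and a hypertight contact form on $V$ such that the Reeb field is
transverse to $\F$ and tangent to $\partial V$.
\end{theorem}

\begin{corollary}\label{cor:toroidal}
A closed, connected, orientable, irreducible 3--manifold which contains an
incompressible torus has a hypertight contact form.
\end{corollary}

The proof in \cite{CH1}, revisited in \cite{CGHH,CH2}, builds the contact form
one level at a time along a sutured hierarchy, alongside the foliation of
D~Gabai \cite{Ga}. Each level calls for a flexibility lemma for contact forms,
a Legendrian skeleton, a matching of boundary lengths and a normal form at the
corners, and toric sutures need a further adjustment. None of this is needed
here. The hierarchy serves only to produce a smooth foliation $\F=\ker\omega$
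\emph{every leaf of which meets the boundary}. For such a foliation, a finite
sum of bump functions gives a function $f$ which is strictly subharmonic on
the leaves. The contact form is
\begin{equation}\label{eq:formula}
 e^{-\kappa f}\omega+\varepsilon\star df,
\end{equation}
with $\star$ the leafwise Hodge star, corrected once near the boundary.

The closest earlier work is that of J~Zung \cite{Zu}, who constructs
transverse Reeb fields for all $C^2$ cooriented foliations of closed oriented
3--manifolds without an invariant transverse measure. The idea of perturbing a
log superharmonic transverse measure, as in \eqref{eq:formula}, is his. It
refines the linear deformations of Y~Eliashberg and W~Thurston \cite{ET}, and
for fibrations it goes back to \cite{TW}. Zung obtains his measure from
leafwise Brownian motion. Our observation is that this analysis is unnecessary
when all leaves reach the boundary, and that tangency of the Reeb field to the
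boundary can then be arranged without any normal form. Contact approximations
on manifolds with boundary, with control of the characteristic foliation of
the boundary, are studied by T~Massoni and Zung \cite{MZ}.

Besides basic 3--manifold topology, including the Thurston norm \cite{Th}, we
use only Theorem~\ref{thm:novikov} and the existence of hierarchies. The
contact geometry of Theorem~\ref{thm:main} is all in
Sections~\ref{sec:sub} and~\ref{sec:contact}. Sections~\ref{sec:gluing}
and~\ref{sec:foliation} are a version of Gabai's construction of the
foliation, which \cite{CH1} quotes. We give it in full in order to check that
the foliation is smooth and that its leaves reach the boundary.

\section{Sutures and hierarchies}

We follow \cite{Ga}. A \emph{sutured manifold} $(M,\gamma)$ is a compact
oriented 3--manifold with $\partial M=R_-\cup\gamma\cup R_+$, where $\gamma$ is
a union of tori and of annuli joining $\partial R_-$ to $\partial R_+$. There
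are corners along $\partial\gamma$. The surface $R_+$ is cooriented outwards
and $R_-$ inwards. The sutured manifold is \emph{taut} if $M$ is irreducible
and $R_+\cup R_-$ is incompressible and norm minimizing in $H_2(M,\gamma)$. It
is \emph{annular} if $M$ has no closed component, $\gamma$ consists of annuli,
and each component of $\partial M$ contains one of them. A \emph{product ball}
is $(D^2\times[0,1],\partial D^2\times[0,1])$.

Cutting $M$ along a cooriented decomposing surface $S$ creates two copies
$S_+$ and $S_-$ of $S$, cooriented outwards and inwards respectively. In the
\emph{decomposed} manifold $(M',\gamma')$, the surface $R'_\pm$ is formed from
$R_\pm$ and $S_\pm$, while $\gamma'$ is formed from what remains of $\gamma$
and from the thickened edges $S_\pm\cap R_\mp$. The decomposition is
\emph{well positioned} if both sutured manifolds are annular and each
component of $\partial S$ meets $\gamma$ in a nonempty union of arcs joining
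$R_-$ to $R_+$. In this case $S$ and $R_\pm$ have no closed components, and
$\partial S\cap R_\pm$ consists of arcs.

The following theorem of Gabai, in the form due to Honda, W~Kazez and
G~Mati\'c, is also the starting point of \cite{CH1}.

\begin{theorem}[\cite{Ga,HKM}]\label{thm:hierarchy}
A connected taut annular sutured manifold with $H_2(M,\partial M)\neq0$ can be
reduced to a disjoint union of product balls by finitely many well positioned
decompositions.
\end{theorem}

The homological hypothesis costs nothing. If it fails, $\partial M$ consists
of spheres, so $M$ is a ball, and it is a product ball because $R_\pm$ is
incompressible.

\section{Admissible foliations and Reeb fields}

A smooth cooriented foliation $\F$ of a sutured manifold $(M,\gamma)$ is
\emph{admissible} if:
\begin{itemize}
\item[(F1)] a collar of $R_\pm$ is foliated by parallel copies of $R_\pm$,
with their coorientation;
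\item[(F2)] each component of $\gamma$ has coordinates $(x,y)$ in
$S^1\times[0,1]$ or $S^1\times S^1$ such that $\partial_y$ is positively
transverse to $\F$;
\item[(F3)] every leaf meets $\gamma$.
\end{itemize}
We call the curves $\{x=\text{const}\}$ the \emph{fibres} of $\gamma$. The two
statements below are proved independently of each other.

\begin{theorem}\label{thm:contact}
If $\F$ is admissible, then $M$ has a positive hypertight contact form $\alpha$
whose Reeb field is positively transverse to $\F$. Near $\gamma$ one has
$\alpha=dy+B(s)\,dx$, where $s$ is a collar coordinate, so that the Reeb field
equals $\partial_y$ there.
\end{theorem}

\begin{proposition}\label{prop:foliation}
Every taut annular sutured manifold has an admissible foliation. So does
$(V,\partial V)$, for $V$ as in Theorem~\ref{thm:main}.
\end{proposition}

An admissible foliation of $(V,\partial V)$ is taut, since every leaf meets a
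fibre and the fibres are closed transversals. Theorem~\ref{thm:main} therefore
follows at once. We also recover its analogue in \cite{CH1} for taut annular
sutured manifolds.

\section{Subharmonicity lemma}\label{sec:sub}

Let $\F$ be admissible. Fix a Riemannian metric on $M$, and write $\nabla$ and
$\Delta=\operatorname{div}\nabla$ for the gradient and the Laplacian
\emph{along the leaves}. The next proof uses the barrier from E~Hopf's maximum
principle. Such barriers are a known way to build subharmonic functions on
open manifolds; compare \cite{De}.

\begin{lemma}\label{lem:sub}
There is a smooth function $f$ on $M$ with $\Delta f>0$ everywhere.
\end{lemma}

\begin{proof}
Let $q\in M$. By (F3), $q$ lies on an embedded arc in its leaf which ends
transversely on $\gamma$. Thickening this arc gives a box $[-1,1]^3\subset M$
in which the leaves are the levels of $x_3$, which meets $\partial M$ exactly
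in the face $\{x_1=1\}\subset\gamma$, and in which $q=(a,0,0)$ with $a>0$. (If
$q\in R_\pm$, take the half box $x_3\geq0$, with $\{x_3=0\}\subset R_\pm$.)

Put $v=x_1-2x_2^2-2x_3^2$. Then $\nabla v$ does not vanish on the box, and
$v<0$ on the faces not contained in $\partial M$. For $k>0$, the function $f_q$
equal to $e^{-k/v}$ on $U_q=\{v>0\}$ and to $0$ elsewhere is thus smooth on
$M$. On $U_q$,
\[
 \Delta f_q=\frac{k\,e^{-k/v}}{v^4}
 \Bigl((k-2v)\,|\nabla v|^2+v^2\Delta v\Bigr),
\]
which is positive if $k$ is large. Hence $\Delta f_q\geq0$ on $M$, strictly on
the neighbourhood $U_q$ of $q$. Cover $M$ by finitely many $U_q$ and add the
corresponding functions.
\end{proof}

\section{Proof of Theorem~\ref{thm:contact}}\label{sec:contact}

Let $\omega$ be the unit 1--form defining the cooriented foliation $\F$. The
Reeb field $R_\alpha$ of a contact form $\alpha$ satisfies
$\omega\wedge d\alpha=\omega(R_\alpha)\,\alpha\wedge d\alpha$. So the
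inequalities to be arranged are
\begin{equation}\label{eq:goal}
 \alpha\wedge d\alpha>0,\qquad \omega\wedge d\alpha>0 .
\end{equation}
Fix a collar $[0,1]\times\gamma$ of $\gamma=\{s=1\}$, with coordinates
$(s,x,y)$, thin enough that $\omega(\partial_y)>0$ on it. Choose the sign of
$x$ so that $\nu=ds\wedge dx\wedge dy$ is positive.

\step{1}{Perturbation}
Let $\Omega$ be the Hodge dual of $\omega$ in $M$. It restricts to the area
form of each leaf, and $\mu=\omega\wedge\Omega$ is the volume form. Take $f$
from Lemma~\ref{lem:sub} and put $\beta=i_{\nabla f}\Omega$. On the leaves,
$d\beta=(\Delta f)\,\Omega$ and $df\wedge\beta=|\nabla f|^2\,\Omega$.
Therefore
\[
 \omega\wedge d\beta=(\Delta f)\,\mu,\qquad
 \omega\wedge df\wedge\beta=|\nabla f|^2\mu,\qquad
 \beta\wedge d\omega\geq-c\,|\nabla f|\,\mu,
\]
where $c=\max|d\omega|$. Set
$\alpha_0=e^{-\kappa f}\omega+\varepsilon\beta$ with $\kappa,\varepsilon>0$.
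Since $\omega\wedge d\omega=0$,
\begin{align*}
 \omega\wedge d\alpha_0&=\varepsilon\,(\Delta f)\,\mu,\\
 \alpha_0\wedge d\alpha_0&=\varepsilon e^{-\kappa f}
 \Bigl[\bigl(\Delta f+\kappa|\nabla f|^2\bigr)\mu+\beta\wedge d\omega\Bigr]
 +\varepsilon^2\beta\wedge d\beta .
\end{align*}
The bracket is at least $(\Delta f-c^2/4\kappa)\,\mu$. Fix $\kappa$ so large
that this is positive. For small $\varepsilon$, the form $\alpha_0$ satisfies
\eqref{eq:goal} on $M$, and $\alpha_0(\partial_y)>0$ on the collar.

\step{2}{Control at the boundary}
We cut $\alpha_0$ off and repair the damage with a rapidly growing term, in
the spirit of \cite[Section~2.8]{ET}. Let $\chi(s)\in[0,1]$ equal $1$ for
$s\leq\frac12$ and $0$ near $s=1$. Put $\alpha_1=\chi\alpha_0+(1-\chi)\,dy$ on
the collar and $\alpha_1=\alpha_0$ elsewhere. On the collar, write
$dx\wedge d\alpha_1=g\,\nu$. As $\alpha_1(\partial_y)>0$, there is $m>0$ with
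$m\,\alpha_1(\partial_y)+g>0$. The function $b(s)=e^{-m/s}$ extends smoothly by
zero to $M$ and satisfies $b'\geq mb$. For $\alpha=\alpha_1+Cb\,dx$ we get
\begin{align*}
 \omega\wedge d\alpha&=\omega\wedge d\alpha_1+C\,b'\,\omega(\partial_y)\,\nu,\\
 \alpha\wedge d\alpha&=\alpha_1\wedge d\alpha_1
 +C\bigl(b'\,\alpha_1(\partial_y)+b\,g\bigr)\nu .
\end{align*}
In both lines the coefficient of $C$ is positive for $s>0$, and the first term
is positive for $s\leq\frac12$. Since $\{s\geq\frac12\}$ is compact,
\eqref{eq:goal} holds on all of $M$ when $C$ is large. Near $\gamma$ we have
$\alpha=dy+Cb(s)\,dx$.

\step{3}{Closed orbits}
Double $M$ along $\gamma$, using a collar tangent to the leaves. If
$R_+\cup R_-$ is nonempty, double again along the remaining boundary. By (F1)
we obtain a smooth coorientable foliation of a closed manifold, in which any
Reeb component is disjoint from the copies of $R_\pm$. By (F3), the boundary of
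a Reeb component would be crossed by a fibre, which could never cross it in the
other direction. This is impossible, since a fibre is closed or has both ends
on $R_+\cup R_-$. By Theorem~\ref{thm:novikov}, closed Reeb orbits are not
contractible in the closed manifold, hence not in $M$. \qed

\section{Gluing}\label{sec:gluing}

Gabai's spiralling construction \cite[Section~5]{Ga} can be written as follows.

\begin{lemma}\label{lem:gluing}
Let $(M,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$ be well positioned.
If $(M',\gamma')$ has an admissible foliation $\F'$, then so does $(M,\gamma)$.
\end{lemma}

\begin{proof}
We write down a singular foliation of $M$, enclose its singularities in a copy
of $M'$, and replace it there by $\F'$.

\step{1}{A singular foliation}
Let $N=S\times[-1,1]$ be a product neighbourhood of $S$, with second
coordinate $w$ increasing along the coorientation. Choose a smooth function
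$h\colon M\to[-5,5]$, independent of $w$ on $N$, which is the second coordinate
on each annulus $S^1\times[-5,5]$ of $\gamma$ and on two collars
\[
 \{h\geq1\}=R_+\times[1,5],\qquad \{h\leq-1\}=R_-\times[-5,-1]
\]
of $R_\pm=\{h=\pm5\}$. As $S$ meets $\gamma$ in arcs from $R_-$ to $R_+$, all
these product structures can be taken compatible. They define a
\emph{vertical} field $Z$ on $\gamma\cup\{|h|\geq1\}$, with $dh(Z)=1$, and with
$dw(Z)=0$ in $N$.

Let $\psi\colon[-1,1]\to[0,4]$ be smooth and onto, with $\psi(0)=2$, and with
$\psi'$ positive on $(-1,1)$ and vanishing to infinite order at $\pm1$. The
form $\theta=\psi'(w)\,dw$ extends by zero to a closed form on $M$. Let
$\lambda$ be a smooth function equal to $1$ on $[-4,4]$ and to $0$ near
$\pm5$, and set
\[
 \eta=dh+\lambda(h)\,\theta .
\]
Then $d\eta=\lambda'(h)\,dh\wedge\theta$, so $\eta\wedge d\eta=0$. We have
$\eta(Z)=1$, and $\eta(\partial_w)>0$ where $|h|<1$ and $|w|<1$. So $\eta$
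vanishes only at interior points of $M$ where $|h|<1$ and $\theta=0$. Near
$R_\pm$ we have $\eta=dh$. Thus $\ker\eta$ satisfies (F1) and (F2).

\step{2}{A copy of $M'$}
On $M$ cut along $S$, the form $\theta$ has a primitive $\phi$, equal to $0$
off $N$, to $\psi(w)$ for $w<0$, and to $\psi(w)-4$ for $w>0$. It satisfies
$|\phi|\leq2$, and $\phi=\pm2$ on $S_\pm$. Put
\[
 u=h+\phi,\qquad Q=\{|u|\leq1\}.
\]
On $Q$ we have $|h|\leq3$, so $\eta=du$ there. The zeros of $\eta$ lie in
$\{|u|<1\}$. The set $Q$ meets $S_-$ in the rectangles
$(\partial S\cap R_+)\times[1,3]$, and $S_+$ in the rectangles
$(\partial S\cap R_-)\times[-3,-1]$. These are disjoint in $S$, so $Q$ embeds
in $M$.

The level $\{u=1\}$ consists of a graph, in the direction $Z$, over $R_+$ minus
the strips $\{-1<w<0\}$, and of a graph, in the direction $\partial_w$, over
$S_+\cap\{|h|\leq1\}$. It is thus a copy of $R_+\cup S_+$ pushed inwards.
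Likewise $\{u=-1\}$ is a copy of $R_-\cup S_-$ pushed inwards. This identifies
$Q$ with $M'$, in such a way that $R'_\pm=\{u=\pm1\}$ and that $\gamma'$ is the
union of $Q\cap\gamma$ and the rectangles.

Now $\gamma'$ is fibred by vertical segments. Any two interval fibrations of an
annulus are isotopic, so we can put $\F'$ on $Q$ with these segments as its
fibres. (The vertical edges where the rectangles meet $\gamma$ do no harm: push
$\gamma'$ slightly inwards to smooth annuli, and extend $\F'$ as a product over
the collar in between.)

\step{3}{Matching}
The frontier $\Sigma$ of $Q$ in $M$ is the union of $R'_\pm$ and the
rectangles. Extend $Z|_{\gamma'}$ to a neighbourhood of $\partial Q$ in $Q$,
with $du(Z)=1$. On each rectangle, $\F'$ is transverse to the vertical segments
and tangent to the top and bottom, so it is a product foliation by arcs.
Together with (F1), this shows that near $\Sigma$ the foliation $\F'$ is given
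by the levels of a function $u'$, with $du'(Z)>0$ and $u'=\pm1$ on $R'_\pm$.
Put $u_t=(1-t)u'+tu$ and
\[
 Y_t=\frac{u'-u}{du_t(Z)}\,Z,\qquad t\in[0,1].
\]
This field vanishes on $R'_\pm$, is vertical on $\gamma'$, and satisfies
$\partial_tu_t+du_t(Y_t)=0$. Cut off away from $\Sigma$, it generates an
isotopy of $Q$ which preserves $\Sigma$ and the fibres, and which carries $u'$
to $u$ near $\Sigma$. After this isotopy, $\F'=\ker\eta$ near $\Sigma$. Hence
$\F'$ on $Q$ and $\ker\eta$ on $M\setminus Q$ form a smooth foliation $\F$ of
$M$, which satisfies (F1) and (F2).

\step{4}{The leaves reach $\gamma$}
Each leaf of $\F'$ meets $\gamma'$. If it does so in a rectangle, it runs
across to the vertical sides, which lie in $\gamma$. It therefore suffices to
join each point $q\notin Q$ to $\gamma$ by a path on which $\eta$ vanishes; if
the path meets $Q$ on the way, we stop it there.

Suppose $|h(q)|\geq1$. The level of $h$ through $q$ is a copy of $R_\pm$, so we
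can move in it until we first reach $\gamma$ or $N$. In $N$ we follow the arc
on which $h$ and $w$ are constant. It is parallel to an arc of
$\partial S\cap R_\pm$, and so it ends on $\gamma$.

Suppose $|h(q)|<1$. Since $q\notin Q$, the point $q$ lies in $N$, and the value
$\ell$ of $h+\psi(w)$ at $q$ belongs to $(1,3)$. Then $\eta$ vanishes on the
graph $w=\psi^{-1}(\ell-h)$, which contains $q$ and is defined over all of
$S\cap\{|h|\leq1\}$. Every component of this surface meets $\gamma$. This
proves (F3).
\end{proof}

\section{Proof of Proposition~\ref{prop:foliation}}\label{sec:foliation}

The foliation of a product ball by discs is admissible. The annular case thus
follows from Theorem~\ref{thm:hierarchy} and Lemma~\ref{lem:gluing}. We reduce
$(V,\partial V)$ to it by the usual first cut.

Let $T_1,\dots,T_n$ be the boundary tori. The image of $H_2(V,\partial V;\Q)$
in $H_1(\partial V;\Q)$ is Lagrangian, so its projection to each $H_1(T_i;\Q)$
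is nonzero. A $\Q$--vector space is not a finite union of proper subspaces, so
some integral class has nonzero boundary on every $T_i$. Represent it by a norm
minimizing surface $S$. Cap off inessential boundary curves, join adjacent
boundary curves of opposite orientations by annuli, and compress. None of these
moves increases the norm. Finally discard the closed components. Then $S$ is
incompressible, is norm minimizing in its own class, and meets each $T_i$ in a
nonempty family of coherently oriented essential curves.

Cutting $V$ along $S$ gives an annular sutured manifold $(M,\gamma)$ with
$R_\pm=S_\pm$. It is irreducible and $R_\pm$ is incompressible. A surface
homologous to $R_+\cup R_-$ in $H_2(M,\gamma)$ represents $2[S]$ in
$H_2(V,\partial V)$, so its norm is at least twice that of $S$. Hence
$(M,\gamma)$ is taut and has an admissible foliation.

Glue $R_+$ back to $R_-$ using the collars of (F1). This gives a smooth
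cooriented foliation of $V$ whose leaves all meet $\partial V$. Near
$\partial S$, it traces a product foliation by circles on each $T_i$. The
fibres of $\gamma$, smoothed in these bands, form a transverse flow on $T_i$.
Its return map to a component of $\partial S$ preserves orientation, so it is
isotopic to the identity. After a change of the flow in one band, every orbit
therefore closes up after one turn. This gives (F2), and (F1) is vacuous. \qed

\section{Proof of Corollary~\ref{cor:toroidal}}

We argue as in \cite{CH1}. Cut the manifold $W$ along an incompressible torus.
The components of the resulting manifold $V$ satisfy the hypotheses of
Theorem~\ref{thm:main}. Give them the forms $\alpha$ provided by
Proposition~\ref{prop:foliation} and Theorem~\ref{thm:contact}. Every
diffeomorphism of $T^2$ is isotopic to a linear one, so $W$ is obtained from
$V$ by attaching $[0,1]\times T^2$ along maps which are linear in $(x,y)$. In
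coordinates $(s,x,y)$ on this layer, extended slightly into $V$ at both ends,
\[
 \alpha=A(s)\,dy+B(s)\,dx\qquad\text{for } s\leq0 \text{ and } s\geq1 .
\]
The contact condition $AB'-BA'>0$ says that $A+iB$ is nonzero and that its
argument has positive derivative. Extend $A+iB$ over $[0,1]$ with this
property, adding a full turn if necessary.

On each torus $\{s\}\times T^2$, the Reeb field is a nonzero constant multiple
of $B'\partial_y-A'\partial_x$. So a closed orbit either lies in one of these
tori or lies in $V$, and in both cases it is not contractible there. The tori
and the components of $V$ are $\pi_1$--injective in $W$. Hence the form is
hypertight. \qed

\end{document}
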